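\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Identities of endomorphism semirings]{A short solution to the finite basis problem\\ for the endomorphism semirings of finite semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolinka, Gusev, and Volkov showed that the endomorphism semiring of a finite semilattice is finitely based exactly when the semilattice has at most two elements. We give a short proof from first principles. A single argument, which uses neither Zimin words nor any earlier nonfinite basis theorem, shows that the semiring is inherently nonfinitely based whenever the semilattice has three or more elements.
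\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Endomorphism semirings}
An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a semilattice $(S,+)$ with an associative multiplication that distributes over $+$ on both sides. The basic example is the set $\End(\mA)$ of endomorphisms of a semilattice $\mA$, which are added pointwise and multiplied by composition. Which of these semirings have a finite basis of identities? Following work of Dolinka~\cite{Dol09b} and of Gusev and Volkov~\cite{GVchains}, the question was answered for all finite $\mA$ by Dolinka, Gusev, and Volkov~\cite{DGV}.

\subsection*{Earlier proofs}
The proof in~\cite{DGV} sorts semilattices by height and size and applies three nonfinite basis theorems, taken from \cite{Dol09a}, \cite{JRZ}, and~\cite{GVinverse}. For the two-element semilattice, it quotes Pastijn's theorem that ai-semirings with idempotent multiplication are finitely based~\cite{Pastijn}.

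Ren, Yue, and Zhou~\cite{RYZa,RYZb} have since proved that the six-element Brandt semiring $\mB_2^1$ is inherently nonfinitely based. The case analysis in~\cite{DGV} places $\mB_2^1$ in the variety generated by $\End(\mA)$ whenever $\mA$ has at least three elements, so this result can replace all three nonfinite basis theorems. This is the simplest earlier route that we know. It rests on a substantial theorem of Sapir~\cite{Sapir87}, in the form of \cite[Proposition~2.5]{ADV}, which relates the identities of certain infinite semigroups to Zimin words. To bring that theorem to bear on $\mB_2^1$, one needs the minimality of Zimin words \cite[Lemma~2]{DGV}, a recurrence property of Sapir's words, a conversion of inequalities into semigroup identities, and a reduction to prefix codes.

\subsection*{Our contribution}
We keep the infinite semirings that Ren, Yue, and Zhou built from Sapir's words, but check their identities directly. Sapir's theorem and the four steps just listed are not needed, and neither are $\mB_2^1$ and the case analysis. The new point is that the image of Sapir's morphism can be described by walks in three graphs, and that identities of $\End(\mA)$ respect any such description. After that, a short induction suffices. We also verify a basis of three identities in the two-element case, so that Pastijn's theorem is not needed either. It is the proof that is new here: the statement follows from~\cite{DGV,RYZb}.

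\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:constr} describes the objects used in the proof. The theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:future} records a by-product and a question.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Prerequisites}
Apart from basic definitions, we use just one outside fact: a variety generated by a finite algebra is \emph{locally finite}, meaning that its finitely generated members are finite \cite[Theorem~II.10.16]{BS}.

\subsection{Semilattices and their endomorphisms}
A semilattice $\mA=(A,+)$ is ordered by putting $s\leqslant t$ when $s+t=t$, and sums are then least upper bounds. A finite semilattice has a greatest element, denoted by $\top$. Its \emph{size} is $|A|$, and its \emph{height} is the largest number of elements in a chain. Maps are written on the right, so the operations of $\End(\mA)$ are given by $s(\alpha+\beta)=s\alpha+s\beta$ and $s(\alpha\beta)=(s\alpha)\beta$.

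\subsection{Identities and varieties}
\label{subsec:identities}
Let $X$ be a countably infinite set of variables. Words over $X$ are nonempty unless we say otherwise. A \emph{polynomial} is a finite nonempty sum of such words, and we identify it with the set of its summands. By distributivity, every identity of ai-semirings can be written as $p=p'$ with polynomials $p,p'$. The inequality $p\leqslant p'$ abbreviates $p+p'=p'$.

Let $\Sigma^*$ be the free monoid over an alphabet $\Sigma$. A map $\varphi\colon X\to\Sigma^*$ extends multiplicatively to words, and for a polynomial $p$ we put
\[
p\varphi:=\{u\varphi\mid u\in p\}\subseteq\Sigma^*.
\]
Note that $\varphi$ may send variables to the empty word.

A variety is \emph{finitely based} if finitely many identities define it, and an ai-semiring is finitely based if the variety it generates is. A finite ai-semiring is \emph{inherently nonfinitely based} if no finitely based variety containing it is locally finite. It is \emph{strongly nonfinitely based} if no finitely based variety containing it is generated by a finite ai-semiring. By the fact quoted above, the first property implies the second, and the second clearly rules out a finite basis.

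\section{Words, semirings, and walks: three constructions}
\label{sec:constr}

Fix an even integer $r\ge4$ and the alphabet $\Sigma:=\{a_{ij}\mid 1\le i,j\le r\}$. We call $j$ the \emph{column} of the letter $a_{ij}$.

\subsection{Sapir's words}
Following Sapir~\cite{Sapir87}, define an endomorphism $\gamma$ of $\Sigma^*$ by
\[
a_{ij}\gamma:=a_{i1}\,a_{j2}\,a_{i3}\,a_{j4}\cdots a_{i,r-1}\,a_{jr}.
\]
The words $a_{ij}\gamma$ are called \emph{blocks}. Any two adjacent letters of a block determine $i$ and $j$, and hence the block. For $k\ge0$, let $w_k:=a_{11}\gamma^k$. This word has length $r^k$.

\subsection{Flat semirings}
\label{subsec:flat}
The next construction is standard, see~\cite{JRZ}, and was applied to the words $w_k$ in~\cite{RYZa,RYZb}. Let $F$ be the set of all nonempty factors (contiguous subwords) of $w_0,w_1,\dots$. The nonempty words outside $F$ form an ideal of the free semigroup $\Sigma^+$. This ideal contains $a_{11}^2$, because adjacent letters of $w_k$ lie in different columns. Collapse the ideal to a single element $0$, and define addition on the resulting semigroup $F\cup\{0\}$ by
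\[
f+f:=f,\qquad f+g:=0\ \text{ if } f\ne g.
\]
This is a semilattice operation. If $f\ne g$, then, by cancellation in $\Sigma^+$, the products $hf$ and $hg$ are distinct or both $0$, so $hf+hg=0=h(f+g)$. The other distributive law is symmetric. We thus obtain an ai-semiring $\mF_r$. It is infinite, and it is generated by the finitely many letters in $F$.

\subsection{Walk languages}
Let $\Gamma$ be a directed graph, with loops and parallel edges allowed, whose set of edges is a subset of $\Sigma$. Thus each letter is either a single edge of $\Gamma$ or not an edge at all. For vertices $\iota,\tau$, let $L(\Gamma,\iota,\tau)$ consist of the words in $\Sigma^*$ that become a walk from $\iota$ to $\tau$ when all non-edges are deleted. The empty word counts as a walk from each vertex to itself. We call the sets $L(\Gamma,\iota,\tau)$ \emph{walk languages}.

\begin{lemma}
\label{lem:graphs}
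The set $\{w_0\}$ is a walk language, and the set $\Sigma^*\gamma$ of all products of blocks is an intersection of three walk languages.
\end{lemma}

\begin{proof}
For $\{w_0\}$, make $a_{11}$ an edge from $\iota$ to $\tau\ne\iota$, and make all other letters loops at a third vertex.

For $\Sigma^*\gamma$, let $\Gamma_0$ have the residues modulo $r$ as vertices, with $a_{ij}$ leading from $j-1$ to $j$. Then $L(\Gamma_0,0,0)$ consists of all products of words of the form
\begin{equation}\label{eq:segment}
a_{i_11}\,a_{i_22}\cdots a_{i_rr}.
\end{equation}
Let $\Gamma_1$ consist of $r$ directed cycles that share a vertex $0$ and are otherwise disjoint, the $i$-th cycle, read from $0$, being $a_{i1}a_{i3}\cdots a_{i,r-1}$. A product of words~\eqref{eq:segment} lies in $L(\Gamma_1,0,0)$ exactly when $i_1=i_3=\dots=i_{r-1}$ in each of them. The graph $\Gamma_2$ built in the same way from the cycles $a_{i2}a_{i4}\cdots a_{ir}$ expresses the condition $i_2=i_4=\dots=i_r$. Together, the two conditions say that \eqref{eq:segment} is a block.
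\end{proof}

\section{Main result and its proof}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $\mA$ be a finite semilattice. If its size is at most $2$, then $\End(\mA)$ is finitely based. Otherwise, $\End(\mA)$ is inherently nonfinitely based, and hence also strongly nonfinitely based and nonfinitely based.
\end{theorem}

This contains all of \cite[Theorem~1]{DGV}, where the inherent property is asserted for height at least $3$ and the strong property for size at least $5$. The one-element semiring is defined by $x=y$, so two claims remain to be proved.

\begin{claim}
\label{claim:fb}
If $\mA$ is the chain $0<1$, then the identities of $\End(\mA)$ have a basis consisting of the ai-semiring axioms and
\begin{equation}\label{eq:basis}
x^2=x,\qquad xyx=yx,\qquad xz\leqslant x+yz.
\end{equation}
\end{claim}

\begin{claim}
\label{claim:infb}
If $\mA$ is finite of size at least $3$, then every finitely based variety containing $\End(\mA)$ contains $\mF_r$ for some $r$, and so is not locally finite.
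\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:fb}]
Here $\End(\mA)$ consists of the identity map and the constant maps $\mathbf0$ and $\mathbf1$. To check~\eqref{eq:basis}, distinguish whether $x$ (in the last law, $z$) is constant or the identity map.

Every identity is equivalent to finitely many inequalities $u\leqslant p$ with $u$ a word and $p$ a polynomial. We take one that holds in $\End(\mA)$ and derive it from~\eqref{eq:basis}. The first two laws give
\begin{equation}\label{eq:absorb}
ts=s\quad\text{whenever every variable of the word $t$ occurs in the word $s$.}
\end{equation}
Call a word $s$ \emph{good} if $qs\leqslant p$ is derivable for some word $q$. In that case, the third law gives $vs\leqslant v+qs\leqslant p$ for all $v\in p$. Thus we can derive
\begin{equation}\label{eq:good}
vs\leqslant p\quad\text{whenever $v\in p$ and $s$ is good or empty.}
\end{equation}

We show by induction on length that all nonempty suffixes of $u$ are good. Consider a suffix $xs$, where $x\in X$ and $s$ is good or empty. If $x$ occurs in $s$, then $xs$ is good by~\eqref{eq:absorb}. If not, substitute $\mathbf1$ for $x$, the identity map for the variables of $s$, and $\mathbf0$ for all other variables. Then $u$ sends $0$ to $1$, hence so does some $v\in p$. This forces $v=v'xt$, where $v'$ and $t$ may be empty and all variables of $t$ occur in $s$. Now \eqref{eq:absorb} and~\eqref{eq:good} yield $v\cdot xs=v'xs=vs\leqslant p$, so $xs$ is good.

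In particular, $u$ is good. Substitute the identity map for the variables of $u$ and $\mathbf0$ for the others. Then $u$ fixes $1$, hence so does some $v\in p$, and all variables of this $v$ must occur in $u$. By \eqref{eq:absorb} and~\eqref{eq:good}, we get $u=vu\leqslant p$.
\end{proof}

For the rest of the section, $\mA=(A,+)$ is a finite semilattice of size at least $3$. Claim~\ref{claim:infb} rests on two lemmas, and only the first of them looks inside $\End(\mA)$.

\begin{lemma}
\label{lem:walks}
Let $p=p'$ hold in $\End(\mA)$, let $\varphi\colon X\to\Sigma^*$, and let $L$ be a walk language. If $p\varphi\subseteq L$, then $p'\varphi\subseteq L$.
\end{lemma}

\begin{proof}
Choose distinct $b,c\in A\setminus\{\top\}$, named so that $c\nleqslant b$. For $s,t\in\{b,c\}$, consider the familiar map (cf.~\cite{JKM})
\[
[s,t]\colon A\to A,\qquad d\mapsto
\begin{cases}
t&\text{if } d\leqslant s,\\
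\top&\text{otherwise.}
\end{cases}
\]
It is an endomorphism, since $d+d'\leqslant s$ exactly when $d\leqslant s$ and $d'\leqslant s$. It sends $s$ to $t$ and fixes $\top$.

Let $L=L(\Gamma,\iota,\tau)$ and $v\in\Sigma^*\setminus L$. We must show that $v\notin p'\varphi$. Delete the non-edges from $v$, take the longest prefix of the result that is a walk starting at $\iota$, and let $\kappa$ be the vertex where this walk ends. Put $\bar\kappa:=c$, and $\bar\mu:=b$ for every vertex $\mu\ne\kappa$. Define a monoid homomorphism $\eta\colon\Sigma^*\to\End(\mA)$ by sending each edge from $\mu$ to $\nu$ to $[\bar\mu,\bar\nu]$, and each non-edge to the identity map.

The image under $\eta$ of a walk from $\mu$ to $\nu$ takes $\bar\mu$ to $\bar\nu$. So $\bar\iota(w\eta)=\bar\tau$ for all $w\in L$. Substituting $x\varphi\eta$ for each variable $x$ in $p=p'$, we obtain
\[
\sum_{w\in p'\varphi}\bar\iota(w\eta)=\sum_{w\in p\varphi}\bar\iota(w\eta)=\bar\tau.
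\]
It therefore suffices to show that $\bar\iota(v\eta)\nleqslant\bar\tau$.

The chosen prefix takes $\bar\iota$ to $\bar\kappa=c$. If no edge follows it, then $\kappa\ne\tau$ because $v\notin L$, and so $\bar\iota(v\eta)=c\nleqslant b=\bar\tau$. Otherwise, the next edge starts at a vertex other than $\kappa$. It acts as $[b,b]$ or $[b,c]$ and sends $c$ to $\top$, whence $\bar\iota(v\eta)=\top\nleqslant\bar\tau$.
\end{proof}

The next proof undoes $\gamma$ at a place in the blocks where no variable begins. This counting device comes from the theory of avoidable words; see~\cite{Sapir87,BMT}.

\begin{lemma}
\label{lem:rigid}
Let $p=p'$ hold in $\End(\mA)$ and involve at most $r-2$ variables. For all $k\ge0$ and all $\varphi\colon X\to\Sigma^*$, if $p\varphi=\{w_k\}$, then $p'\varphi=\{w_k\}$.
\end{lemma}

\begin{proof}
We use induction on $k$. Lemmas~\ref{lem:graphs} and~\ref{lem:walks} settle the case $k=0$. Let $k>0$. Since $w_k\in\Sigma^*\gamma$, the same lemmas give $p'\varphi\subseteq\Sigma^*\gamma$.

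Among the $r-1$ columns $2,\dots,r$, choose a column $j$ such that no word $x\varphi$, with $x$ a variable of the identity, begins with a letter of column $j$. For $w\in\Sigma^*$, define $w\delta\in\Sigma^*$ as follows. Scan $w$ from left to right, and at each occurrence of a factor of the form $a_{h,j-1}a_{ij}$, write down the unique letter whose block contains that factor. (It is $a_{hi}$ for even $j$ and $a_{ih}$ for odd $j$.) In a product of blocks, each block contains exactly one such occurrence, and no occurrence straddles two blocks. Hence
\begin{equation}\label{eq:decode}
v\gamma\delta=v\quad\text{for all } v\in\Sigma^*.
\end{equation}
Define $\psi\colon X\to\Sigma^*$ by $x\psi:=x\varphi\delta$. If $u=x_1\cdots x_m\in p\cup p'$, then, by the choice of $j$, each occurrence of a factor $a_{h,j-1}a_{ij}$ in $u\varphi=(x_1\varphi)\cdots(x_m\varphi)$ lies within a single $x_\ell\varphi$. Hence
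\begin{equation}\label{eq:hom}
u\psi=u\varphi\delta\quad\text{for all } u\in p\cup p'.
\end{equation}

By \eqref{eq:hom} and~\eqref{eq:decode}, $p\psi=\{w_k\delta\}=\{w_{k-1}\}$, so $p'\psi=\{w_{k-1}\}$ by induction. Now take $u\in p'$ and write $u\varphi=v\gamma$. Then $v=v\gamma\delta=u\psi=w_{k-1}$, and therefore $u\varphi=w_k$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:infb}]
Take a finite basis of the variety, and choose an even $r\ge4$ such that each identity in it has at most $r-4$ variables. Let $p=p'$ be one of these identities. It holds in $\End(\mA)$, and we check it under an arbitrary substitution $\xi$ into $\mF_r$. Unless both sides have value $0$, we may assume by symmetry that $p$ has value $f\in F$.

Put $x\varphi:=x\xi$ if $x\xi\in F$, and $x\varphi:=a_{11}^2$ if $x\xi=0$. Then $\xi$ is $\varphi$ followed by the collapsing map of Section~\ref{subsec:flat}. By the definition of addition in $\mF_r$, a polynomial $q$ has value $f$ under $\xi$ exactly when $q\varphi=\{f\}$. In particular, $p\varphi=\{f\}$.

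Write $w_k=gfg'$ for suitable $k\ge0$ and $g,g'\in\Sigma^*$. Take two variables $y,z$ absent from $p=p'$, and redefine $y\varphi:=g$ and $z\varphi:=g'$. The identity $ypz=yp'z$ holds in $\End(\mA)$ and has at most $r-2$ variables, and $(ypz)\varphi=\{w_k\}$. Lemma~\ref{lem:rigid} gives $(yp'z)\varphi=\{w_k\}$. Cancelling $g$ and $g'$, we get $p'\varphi=\{f\}$, so $p'$ has value $f$ as well.
\end{proof}

This proves Theorem~\ref{thm:main}.

\section{Future work}
\label{sec:future}

The proof of Claim~\ref{claim:infb} applies unchanged to any subsemiring of $\End(\mA)$ that contains the identity map and the four maps $[s,t]$. When $A=\{b,c,\top\}$, these five maps generate $\mB_2^1$ if $b$ and $c$ are incomparable, and the six-element semiring $\mA_2^1$ of~\cite{DGV} if $b<c$. So we have also reproved the results of~\cite{RYZa,RYZb} that these two semirings are inherently nonfinitely based. We have not reproved the more general criterion \cite[Theorem~1.1]{RYZa}, which covers every finite ai-semiring for which all Zimin words are minimal.

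The argument also gives a bound. For finite $\mA$ of size at least $3$, let $g_{\mA}(n)$ be the least number of generators of an infinite ai-semiring that satisfies all identities of $\End(\mA)$ in at most $n$ variables. Taking the even $r\in\{n+4,n+5\}$ shows that $g_{\mA}(n)\le(n+5)^2$. On the other hand, $g_{\mA}(n)>n$, because the free algebra of rank $n$ in the variety generated by $\End(\mA)$ is finite.

\begin{question}
Is $g_{\mA}(n)$ bounded above by a linear function of $n$?
\end{question}

\end{document}
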